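\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\HF}{\widehat{\mathit{HF}}}

\begin{document}

\title[Five surgeries and the dodecahedron]{Exact triangles, the Borromean rings and the Seifert-Weber dodecahedral space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of Lin and Lipnowski that the Seifert-Weber dodecahedral space is an $L$-space. We present the manifold as surgery on five curves in $\#^4S^1\times S^2$, and observe that integral surgery on any three of them gives $S^1\times S^2$. The surgery exact triangle then reduces the theorem, over the integers, to the case of a connected sum of two lens spaces.
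\end{abstract}
\maketitle

Glue each face of a dodecahedron to the opposite one with a twist of $3\pi/5$. The result is the Seifert-Weber space $\SW$, a closed hyperbolic three-manifold. We need only two classical facts about it (\cite{WS}; see also \cite{HKM} and the introduction of \cite{LL2}):
\begin{itemize}
\item $H_1(\SW)=(\Z/5\Z)^3$;
\item $\SW$ is the $5$-fold cyclic cover of $S^3$ branched over the Whitehead link in which the two meridians have monodromies $1$ and $2$ in $\Z/5\Z$.
\end{itemize}
Write $h(N)$ for the order of $H_1(N;\Z)$, with $h(N)=0$ if this group is infinite. A rational homology sphere $N$ is an \emph{$L$-space} if its Heegaard Floer homology $\HF(N)$, with integer coefficients, is free of rank $h(N)$. Our purpose is to give a new proof of the following result.

\begin{thm}[Lin--Lipnowski \cite{LL2}]\label{main}
The manifold $\SW$ is an $L$-space. In particular, its reduced monopole Floer homology $\mathit{HM}_*(\SW)$ is zero.
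\end{thm}

The proof in \cite{LL2}, which is the only one we know of, verifies the criterion of \cite{LL1} that the first eigenvalue $\lambda_1^*$ on coexact $1$-forms exceeds $2$. It uses the Selberg trace formula for $\SW$ and for the orbifold $\SW/A_5$, an arithmetic description of that orbifold, and machine computations of both length spectra up to length $8$. Dehn filling offers another way to recognize $L$-spaces. It has been applied by computer to many hyperbolic manifolds by Dunfield \cite{Dun}, and to manifolds tiled by right-angled dodecahedra by Battista, Ferrari and Santoro \cite{BFS}. We show that for $\SW$ a suitable sequence of fillings can be found by hand.

The Whitehead link is obtained from the two-component unlink by surgery on one circle. Lifting this circle gives five framed curves $c_0,\dots,c_4$ in $\#^4S^1\times S^2$. We denote by $Y(r)=Y(r_0,\dots,r_4)$ the result of surgery on them with slopes $r_j\in\Q\cup\{\infty\}$, so that, up to orientation,
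\begin{equation}\label{surgery}
\SW=Y(1,1,1,1,1).
\end{equation}
The details are in \S\ref{description}. The heart of the proof is the following statement.

\begin{claim}\label{key}
Suppose that $r=(1,0,0,0,0)$, or that one entry of $r$ is $\infty$ and the other four are integers. Then $Y(r)$ is an $L$-space and $h(Y(r))=25$.
\end{claim}

To deduce the theorem we use a standard fact. Let $N_n$, for $n\in\Z$, be the integral surgeries on a framed knot in a rational homology sphere $N$. Then $h(N_n)=|n\,h(N)+b|$ for some constant $b$, so that
\begin{equation}\label{triad}
h(N_{n+1})\leq h(N_n)+h(N).
\end{equation}
\emph{If equality holds, and $N$ and $N_n$ are $L$-spaces, then so is $N_{n+1}$} \cite[Proposition 2.1]{OSlens}.

\begin{proof}[Proof of Theorem \ref{main}]
Consider the sequence
\[
Y(1,0,0,0,0),\quad Y(1,1,0,0,0),\quad Y(1,1,1,0,0),\quad Y(1,1,1,1,0),\quad Y(1,1,1,1,1).
\]
Two consecutive terms are the $0$- and $1$-surgeries on a knot in a manifold $Y(r)$ with exactly one entry $\infty$. By Claim \ref{key}, that manifold is an $L$-space with $h=25$. Hence $h$ increases by at most $25$ at each of the four steps. It starts at $25$ and ends at $h(\SW)=125$, so equality holds in \eqref{triad} every time. The first term is an $L$-space, and therefore all of them are.

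The last assertion follows in the usual way. For each $\mathrm{spin}^c$ structure $\mathfrak{s}$, the group $\HF(\SW,\mathfrak{s})$ has Euler characteristic $\pm1$ \cite[Proposition 5.1]{OSprop}, so it is $\Z$. The action of $U$ on $\mathit{HF}^+(\SW,\mathfrak{s})$ then gives an exact sequence $0\to\operatorname{coker}U\to\Z\to\ker U\to0$. The kernel is infinite, because $U$ is locally nilpotent and $\mathit{HF}^+\otimes\Q\neq0$. Thus $U$ is onto, and the reduced group, which is the cokernel of a large power of $U$, is zero. The isomorphism of $\Z[U]$-modules between Heegaard Floer and monopole Floer homology \cite{KLT} gives $\mathit{HM}_*(\SW)=0$.
\end{proof}

This induction is modeled on the one of Ozsv\'ath and Szab\'o for double branched covers of alternating links \cite{OSdouble}; compare also Agol's work on chainmail links \cite{Ago}. Claim \ref{key} rests on three observations:
\begin{enumerate}
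\item if one slope is $\infty$ or $1$ and the others are $0$, then $Y(r)$ is a sum of two lens spaces;
\item if two slopes are $\infty$ and the others are integers, then $Y(r)=S^1\times S^2$;
\item if one integral surgery on a knot in $S^1\times S^2$ is an $L$-space, then all of them are.
\end{enumerate}
The second is where the monodromies $1$ and $2$ matter. It holds because any two vertices of a pentagon span either a side or a diagonal. The third is known from work of Rasmussen and Rasmussen (\cite[Proposition 7.8]{RR}; see also \cite[\S4]{NV}), and we include a direct proof over $\Z$.

\begin{remark}
Besides Theorem \ref{main}, the argument of \cite{LL2} gives information about the hyperbolic metric: $\lambda_1^*>2$, and the Seiberg-Witten equations have no irreducible solutions. Our argument is topological and does not address these additional statements.
\end{remark}

\textit{Plan of the paper.} We set up the surgery description and prove the first two observations in \S\ref{topology}. The third is proved in \S\ref{floer}, and Claim \ref{key} follows in \S\ref{proofkey}. In \S\ref{twisted}, which is not needed for Theorem \ref{main}, we treat an infinite family of related manifolds.

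\section{The topology of $\SW$}\label{topology}

\subsection{A surgery description.}\label{description}
In $S^3=\R^3\cup\{\infty\}$, take the usual model of the Borromean rings by three ellipses:
\[
c=\{z=0,\ x^2+\tfrac{y^2}{4}=1\},\quad
K_1=\{x=0,\ y^2+\tfrac{z^2}{4}=1\},\quad
K_2=\{y=0,\ z^2+\tfrac{x^2}{4}=1\}.
\]
The curve $c$ divides the sphere $P=\{z=0\}\cup\{\infty\}$ into an inner and an outer disk. The knot $K_1$ meets $P$ at the points $(0,\pm1,0)$ of the inner disk, and $K_2$ meets $P$ at the points $(\pm2,0,0)$ of the outer disk.

Recall that $+1$-surgery on one component of the Borromean rings returns $S^3$ and turns the other two into the Whitehead link, up to mirror image (see \cite[Chapter 9]{Rol}). Perform this surgery on $c$, and let $m_1,m_2\in\Z/5\Z$ be the monodromies of the cover $\SW\to S^3$ around $K_1$ and $K_2$. However the components are ordered and oriented, we have
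\begin{equation}\label{residues}
\{\pm m_1,\pm m_2\}=\{1,2,3,4\}.
\end{equation}

Let $M$ be the $5$-fold cyclic cover of the original $S^3$ branched over the unlink $K_1\cup K_2$, with the same monodromies. A splitting sphere for the unlink lifts to five spheres. These divide $M$ into two copies of $S^3$ minus five balls, so
\[
M=\#^4S^1\times S^2.
\]
All linking numbers in the Borromean rings vanish, so a tubular neighborhood of $c$ has five disjoint lifts to $M$. We label their cores $c_j$, for $j\in\Z/5\Z$, so that the deck group acts by translating the index. We give them the lifts of the Seifert framing of $c$. This defines the manifolds $Y(r)$. By construction, $Y(s,s,s,s,s)$ is the cover of the $s$-surgery on $c$ branched over $K_1\cup K_2$ with monodromies $m_1,m_2$. Taking $s=1$ gives \eqref{surgery}.

We will recognize other surgeries by means of the following familiar form of handle cancellation.

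\begin{lem}\label{cancel}
Suppose that a knot $K$ in a closed oriented three-manifold $N$ meets an embedded sphere transversely in exactly one point. If $N'$ is any integral surgery on $K$, then $N\cong N'\#(S^1\times S^2)$.
\end{lem}
\begin{proof}
A regular neighborhood of the union of $K$ and the sphere is a punctured $S^1\times S^2$, in which $K=S^1\times\{\mathrm{pt}\}$. Every integral surgery on $S^1\times\{\mathrm{pt}\}\subset S^1\times S^2$ gives $S^3$.
\end{proof}

By uniqueness of prime decompositions \cite{Mil}, the conclusion determines $N'$: the surgery deletes one $S^1\times S^2$ summand from $N$.

\subsection{Sums of lens spaces.}

\begin{prop}\label{lens}
If one entry of $r$ is $\infty$ or $1$ and the other four are $0$, then $Y(r)=L_+\#L_-$, where $L_\pm$ are lens spaces with $h(L_\pm)=5$.
\end{prop}
\begin{proof}
We first identify $Y(0,0,0,0,0)$, which is a branched cover of the $0$-surgery on $c$. In that surgery, the inner and outer disks of $P$ are capped off by meridian disks of the new solid torus. We obtain disjoint spheres $S_1$ and $S_2$, and $S_i$ meets the branch locus in two points of $K_i$. The two spheres cut the surgered manifold into two pieces $X_\pm$. Here $X_\pm$ is the ball $B_\pm=\{\pm z\geq0\}\cup\{\infty\}$ with a $2$-handle attached along $c$.

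Fill each boundary sphere of $X_\pm$ with a ball containing an unknotted arc. The result is $S^3$, and the branch locus closes up to a link. We push the new arcs onto the segments
\[
a_1=\{(0,y,0):|y|\leq1\},\qquad a_2=\{(x,0,0):|x|\geq2\}\cup\{\infty\}
\]
of the inner and outer disks. The link then lies in $B_\pm$, with components $(K_i\cap B_\pm)\cup a_i$. The second component is planar, hence unknotted. The first bounds a flat half-ellipse, which the second crosses exactly once, at $(0,0,\pm1)$. So this is a Hopf link.

The cyclic cover $L_\pm$ of this Hopf link with monodromies $m_1,m_2$ is a lens space with $h=5$. Indeed, the two components are the cores of the solid tori of a genus one Heegaard splitting of $S^3$. Since $m_i\neq0$, the preimage of each solid torus is a solid torus, and the preimage of a meridian disk is a single meridian disk. The two meridians meet once downstairs, so their preimages meet five times, always with the same sign.

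The preimage of $X_\pm$ is therefore $L_\pm$ minus two balls. Gluing the two preimages along their boundary spheres gives
\begin{equation}\label{zero}
Y(0,0,0,0,0)=L_+\#L_-\#(S^1\times S^2).
\end{equation}
The preimage of $S_1$ is a sphere, being a cyclic cover of $S_1$ branched at two points. The core of the surgery torus downstairs meets $S_1$ once, so each of its five lifts meets this sphere once. The slopes $\infty$ and $1$ both have distance one from the slope $0$. Hence $Y(r)$ is an integral surgery on one of these lifts, and Lemma \ref{cancel} applies.
\end{proof}

\subsection{Surgery on three of the curves.}

\begin{prop}\label{three}
If two entries of $r$ are $\infty$ and the other three are integers, then $Y(r)=S^1\times S^2$.
\end{prop}
\begin{proof}
The knots $K_1$ and $K_2$ bound the disjoint disks
\[
A_1=\{x=0,\ y^2+\tfrac{z^2}{4}\geq1\}\cup\{\infty\},\qquad
A_2=\{y=0,\ z^2+\tfrac{x^2}{4}\leq1\}.
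\]
The curve $c$ crosses $A_1$ at the two points $(0,\pm2,0)$, and $A_2$ at the two points $(\pm1,0,0)$. Each $A_i$ has five lifts to $M$. They have disjoint interiors and a common boundary, so any two of them form an embedded sphere. Each lift meets $c_0\cup\dots\cup c_4$ in two points, and we now determine which curves these points lie on.

The $x$-axis cuts the inner disk of $P$ in half. Either half is bounded by an arc in $A_2$ and an arc in $c$, and meets the branch locus in a single point, which lies on $K_1$. Its boundary thus has monodromy $\pm m_1$. It follows that the five lifts of $A_2$ meet the five pairs $\{c_j,c_{j+m_1}\}$ respectively. In the same way, the $y$-axis cuts the outer disk in half. Either half is bounded by an arc in $A_1$ and an arc in $c$, and meets the branch locus in a single point, which lies on $K_2$. So the five lifts of $A_1$ meet the five pairs $\{c_j,c_{j+m_2}\}$.

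Let $c_p$ and $c_{p+d}$ be the curves with slope $\infty$, and write $e_k=c_{p+kd}$ for $k\in\Z/5\Z$. By \eqref{residues}, $d$ is one of $\pm m_1,\pm m_2$. Hence the lifts of one of the two disks can be labeled $D_0,\dots,D_4$ so that $D_k$ meets $e_k$ and $e_{k+1}$ once each, and misses the other three curves.

We obtain $Y(r)$ from $M$ by integral surgery on $e_2$, $e_3$ and $e_4$, in this order. For $k=2,3,4$, the sphere $D_0\cup D_k$ meets $e_k$ exactly once and misses every $e_j$ with $2\leq j<k$. It is therefore still present when we come to $e_k$. By Lemma \ref{cancel}, each of the three surgeries deletes one summand from $\#^4S^1\times S^2$.
\end{proof}

\section{The exact triangle for knots in $S^1\times S^2$}\label{floer}

We use the following basic properties of $\HF$ with integer coefficients, all due to Ozsv\'ath and Szab\'o.
\begin{enumerate}
\item[(a)] Lens spaces are $L$-spaces. The class of $L$-spaces is closed under connected sum and orientation reversal \cite{OSprop}.
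\item[(b)] The group $H_1(N)/\mathrm{Tors}$ acts on $\HF(N)$. We have $\HF(S^1\times S^2)=\Z\theta_+\oplus\Z\theta_-$, and a generator $\gamma$ of $H_1$ acts by $\gamma\cdot\theta_+=\pm\theta_-$ and $\gamma\cdot\theta_-=0$ \cite{OSdisks,OSprop}.
\item[(c)] For a framed knot $K$ in a closed oriented three-manifold $N$, with integral surgeries $N_n$, there is an exact sequence \cite[\S9]{OSprop}
\[
\cdots\longrightarrow\HF(N_{n+1})\xrightarrow{\ G\ }\HF(N)\xrightarrow{\ F\ }\HF(N_n)\longrightarrow\HF(N_{n+1})\xrightarrow{\ G\ }\cdots
\]
The maps $F$ and $G$ are signed sums of maps induced by the $2$-handle cobordisms. In particular, they commute with the action of any loop in the exterior of $K$ \cite[\S\S2--3]{OStri}.
\end{enumerate}

\begin{lem}\label{twist}
Let $N_n$, for $n\in\Z$, be the integral surgeries on a framed knot $K\subset S^1\times S^2$. Then $h(N_n)$ does not depend on $n$. If one $N_n$ is an $L$-space, then all of them are.
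\end{lem}
\begin{proof}
Let $w\in\Z=H_1(S^1\times S^2)$ be the class of $K$. Then $H_1(N_n)$ is presented by a matrix of the form $\left(\begin{smallmatrix}0&w\\w&*\end{smallmatrix}\right)$, so $h(N_n)=w^2$. Assume that some $N_n$ is an $L$-space. Then $w\neq0$, and every $N_n$ is a rational homology sphere.

Represent $\gamma$ by a loop disjoint from $K$. This loop is torsion in the homology of every $N_n$, so it acts as zero on $\HF(N_n)$. In the sequence (c) we therefore have $F(\theta_-)=\pm\gamma\cdot F(\theta_+)=0$, and $\gamma\cdot G(\xi)=G(\gamma\cdot\xi)=0$ for all $\xi$. That is,
\[
\Z\theta_-\subset\ker F=\operatorname{im}G\subset\ker\gamma=\Z\theta_-.
\]
All these groups are equal, and we obtain an exact sequence
\[
0\longrightarrow\Z\longrightarrow\HF(N_n)\longrightarrow\HF(N_{n+1})\longrightarrow\Z\longrightarrow0.
\]
The two middle groups have the same rank. If $\HF(N_{n+1})$ is free, then $\HF(N_n)$ is an extension of a free abelian group by $\Z$, and so is free as well. Hence $N_n$ is an $L$-space whenever $N_{n+1}$ is. Reversing the orientation of $S^1\times S^2$ changes the sign of the surgery coefficients, so the same argument gives the converse.
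\end{proof}

\section{Proof of Claim \ref{key}}\label{proofkey}

By Proposition \ref{lens} and property (a), the claim holds for $r=(1,0,0,0,0)$, and also when one entry of $r$ is $\infty$ and the others are $0$.

Now suppose that $r_p=\infty$ and that the other entries are integers. Let one of them, say $r_q$, vary over $\Z$. The resulting manifolds are the integral surgeries on the knot $c_q$ in the manifold obtained by setting $r_p=r_q=\infty$. By Proposition \ref{three}, that manifold is $S^1\times S^2$. By Lemma \ref{twist}, changing $r_q$ affects neither $h(Y(r))$ nor whether $Y(r)$ is an $L$-space. We may thus change the four integer entries to $0$ one at a time, and the claim follows. \qed

\section{Twisted Whitehead links}\label{twisted}

Surgery on $c$ with slope $1/k$, for $k\geq1$, turns $K_1\cup K_2$ into a twisted Whitehead link. Its $5$-fold cyclic branched cover with monodromies $m_1,m_2$ is $Y(1/k,\dots,1/k)$. These manifolds are $L$-spaces too, by the following more general statement.

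\begin{thm}
Let $r_j=p_j/q_j$ be nonnegative rational numbers in lowest terms, with $q_j>0$ and not all $p_j$ zero. Then $Y(r)$ is an $L$-space, and $h(Y(r))=25\,q_0\cdots q_4\,(r_0+\dots+r_4)$.
\end{thm}
\begin{proof}
For arbitrary slopes, $Y(r)$ is surgery on a nine-component link in $S^3$. Hence $h(Y(r))=|f|$, where the determinant $f$ is linear in each pair $(p_j,q_j)$. Up to sign, the coefficients of $f$ are the values of $h(Y(r))$ for $r\in\{0,\infty\}^5$. This value is $0$ if no entry is $\infty$, by \eqref{zero}, and $25$ if exactly one entry is $\infty$. It is $0$ in all other cases, since $b_1(M)=4$ and at most three surgeries are performed. So $f=25\,q_0\cdots q_4\sum\pm r_j$, and the signs agree because $h(\SW)=125$.

If only one $r_j$ is nonzero, the proofs of Lemma \ref{cancel} and Proposition \ref{lens} show that $Y(r)$ is the connected sum of $L_+\#L_-$ with $S^3$ or a lens space. Otherwise we use induction on $\sum(p_j+q_j)$. Choose $j$ with $r_j>0$, and with $r_j\notin\Z$ if possible. Write $(p_j,q_j)$ as the sum of two vectors with nonnegative entries that form a basis of $\Z^2$. Replacing $r_j$ by either of the corresponding slopes gives an $L$-space. For a finite slope this is the inductive hypothesis. The slope $\infty$ occurs only if all entries of $r$ are integers, and then Claim \ref{key} applies. By the formula for $f$, equality holds in \eqref{triad}, so $Y(r)$ is an $L$-space.
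\end{proof}

\end{document}
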